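\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\interior}{int}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[$\Cc^{1,1}$ domains covering compact manifolds]{A short proof that $\Cc^{1,1}$ domains covering compact manifolds are balls}
\author{Claude}
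\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer characterized the unit ball among bounded domains with $\Cc^{1,1}$ boundary by the existence of a compact quotient manifold. We give a short proof of his theorem, using Rademacher's theorem and normal families.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \Cb^d$ be a bounded domain and write $\Aut(\Omega)$ for its group of holomorphic automorphisms. A subgroup $\Gamma \leq \Aut(\Omega)$ acts \emph{co-compactly} if $\Gamma \cdot K = \Omega$ for some compact set $K \subset \Omega$. When some such $\Gamma$ is also discrete and acts freely and properly discontinuously, $\Omega$ is said to \emph{cover a compact manifold}. The unit ball $\Bb_d$ and the polydisk both have this property.

Zimmer~\cite[Theorem 1.1]{Z2019} proved that such a domain must be biholomorphic to $\Bb_d$ as soon as its boundary is $\Cc^{1,1}$. The purpose of this note is to give an elementary proof. The quotient manifold plays no role in it, so the statement we obtain is slightly more general.

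\begin{theorem}\label{thm:main}
Let $\Omega \subset \Cb^d$ be a bounded domain with $\Cc^{1,1}$ boundary. If $\Aut(\Omega)$ acts co-compactly, and in particular if $\Omega$ covers a compact manifold, then $\Omega$ is biholomorphic to $\Bb_d$.
\end{theorem}

Transitive actions are co-compact. This gives the following consequence, which for symmetric domains is~\cite[Corollary 1.2]{Z2019}.

\begin{corollary}
Every bounded homogeneous domain in $\Cb^d$ with $\Cc^{1,1}$ boundary is biholomorphic to $\Bb_d$.
\end{corollary}

For $\Cc^2$ boundaries, Theorem~\ref{thm:main} goes back to the following result.

\begin{theorem}[Wong~\cite{W1977}, Rosay~\cite{R1979}]\label{thm:WR}
Let $\Omega \subset \Cb^d$ be a bounded domain. If an orbit of $\Aut(\Omega)$ accumulates at a boundary point near which $\partial \Omega$ is $\Cc^2$ and strongly pseudoconvex, then $\Omega$ is biholomorphic to $\Bb_d$.
\end{theorem}

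One applies it at a \emph{farthest point} of $\Omega$, by which we mean a point $\xi \in \partial \Omega$ lying on the boundary of an open Euclidean ball that contains $\Omega$. A $\Cc^2$ boundary is strongly convex at every farthest point.

A $\Cc^{1,1}$ boundary need not have a Levi form at a given farthest point. Rescaling there, Zimmer obtains a model of $\Omega$ which lies between two different paraboloids and has a one-parameter group of translations. Most of the difficulty is in identifying this model. He shows that it is symmetric with the help of the Frankel--Nadel splitting theorem~\cite{F1995,N1990}. He then excludes higher rank using complex geodesics, the polydisk theorem, and the Bergman kernel of the Harish-Chandra realization. We are not aware of another proof in the literature.

Our observation is that all of this can be avoided by choosing the center of the enclosing ball outside a set of measure zero. The boundary then has a second order Taylor expansion at the farthest point, and the rescaled model is a quadric which is visibly biholomorphic to the ball. Neither Theorem~\ref{thm:WR} nor any result of~\cite{Z2019} is used.

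\subsection{Outline of the proof of Theorem~\ref{thm:main}} There are two steps.

\medskip

\emph{Step 1:} We find a farthest point at which $\partial\Omega$ is twice differentiable. The normal field of $\partial \Omega$ is Lipschitz, hence differentiable off a null subset of $\partial \Omega$. The normal lines through this subset fill only a null subset of $\Cb^d$. If $a$ lies on none of these lines, then any point of $\overline{\Omega}$ at maximal distance from $a$ will do.

\medskip

\emph{Step 2:} We dilate $\Omega$ at this point. The dilated domains converge to a quadric $D$ biholomorphic to $\Bb_d$. After composing the dilations with suitable automorphisms, a subsequence converges to a biholomorphism $\Omega \rightarrow D$. Co-compactness lets us center all the dilations at the same boundary point, which is why a Taylor expansion at that one point is enough.

\begin{remark} Both steps use known techniques, and our contribution is to combine them.
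\begin{enumerate}
\item Step 1 is a geometric form of the contact set argument behind the Alexandrov maximum principle and Jensen's lemma, see~\cite[Appendix]{CIL1992}. Choosing a generic center by means of the normal map is also familiar from Morse theory~\cite[\S 6]{M1963}.
\item Step 2 is Pinchuk's scaling proof of Theorem~\ref{thm:WR} in its easiest case, that of normal approach, see~\cite{P1991} and~\cite[Section 4.1]{KK2008}. The normalization and the dilations are the ones used in~\cite[Section 4]{Z2019}.
\item For $\Cc^2$ boundaries, the squeezing function near farthest points was studied by Deng--Guan--Zhang~\cite{DGZ} and Kim--Zhang~\cite{KZ}. For locally convex domains, Gupta--Seshadri~\cite{GS} combined rescaling with almost everywhere second differentiability in their work on Teichm\"uller space.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{Notation} We write $\Bb_d(a;R)$ for the open Euclidean ball with center $a$ and radius $R$. Points of $\Cb^d$ are written $z=(z_1,z') \in \Cb \times \Cb^{d-1}$, and $e_1=(1,0)$. When $d=1$, all terms involving $z'$ are to be omitted. Let
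\begin{align*}
\Pc = \left\{ z \in \Cb^d : \norm{z'}^2 < 2\Real z_1 \right\}.
\end{align*}
The Cayley transform
\begin{align*}
C(z) = \left( \frac{z_1-1}{z_1+1}, \frac{\sqrt{2}\, z'}{z_1+1} \right)
\end{align*}
is a biholomorphism $\Pc \rightarrow \Bb_d$ with $C(e_1)=0$.

\subsection{Boundary regularity} A bounded domain $\Omega \subset \Cb^d$ has \emph{$\Cc^{1,1}$ boundary} if $\partial\Omega$ is covered by finitely many open sets $U$, called \emph{charts}, of the following kind. In suitable real orthonormal coordinates $(x,y) \in \Rb^{2d-1} \times \Rb$, the set $U$ is the product of an open ball $V$ and an open interval $I$, and
\begin{align}\label{eq:chart}
\Omega \cap U = \{ (x,y) \in V \times I : y > h(x) \}
\end{align}
for a $\Cc^1$ function $h : V \rightarrow I$ with Lipschitz gradient. By the implicit function theorem, this agrees with the definition by $\Cc^{1,1}$ defining functions. Points of $U$ below the graph of $h$ are not in $\overline{\Omega}$, so such a domain satisfies $\Omega = \interior \overline{\Omega}$.

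\begin{definition}\label{defn:twice}
We call $\partial \Omega$ \emph{twice differentiable at $\xi \in \partial\Omega$} if there are a neighborhood $U$ of $\xi$ and a function $\rho : U \rightarrow \Rb$ such that $\Omega \cap U = \{\rho < 0\}$ and
\begin{align*}
\rho(\xi+z) = L(z) + Q(z) + o\big(\norm{z}^2\big) \quad \text{as } z \rightarrow 0,
\end{align*}
where $L$ is a non-zero real linear form and $Q$ is a real quadratic form on $\Cb^d \cong \Rb^{2d}$.
\end{definition}

This property is preserved by affine changes of coordinates.

\subsection{Classical theorems} From real analysis we need two properties of Lipschitz maps, see~\cite[Sections 2.4 and 3.1]{EG1992}. Here ``null'' refers to Lebesgue measure.

\begin{theorem}\label{thm:lip}
Let $W \subset \Rb^m$ be open and let $f : W \rightarrow \Rb^m$ be locally Lipschitz. Then $f$ is differentiable outside a null set (Rademacher), and $f$ maps null sets to null sets.
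\end{theorem}

From complex analysis we need the theorems of Montel and Hurwitz, see for instance~\cite{N1971}. The version below follows from the usual one by exhausting $W$ with relatively compact subdomains and, in (1), taking a diagonal subsequence.

\begin{theorem}\label{thm:normal}
Let $W, W_1, W_2, \dots \subset \Cb^d$ be domains such that each compact subset of $W$ lies in $W_n$ for all large $n$. Let $f_n : W_n \rightarrow \Cb^m$ be holomorphic.
\begin{enumerate}
\item (Montel) If the $f_n$ are uniformly bounded, then a subsequence converges locally uniformly on $W$, together with its derivatives, to a holomorphic map.
\item (Hurwitz) If $m=1$, no $f_n$ has a zero, and $f_n \rightarrow f$ locally uniformly on $W$, then either $f \equiv 0$ or $f$ has no zero.
\end{enumerate}
\end{theorem}

\section{A twice differentiable farthest point}

This section carries out Step 1, which involves no complex analysis.

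\begin{proposition}\label{prop:point}
A bounded domain $\Omega \subset \Cb^d$ with $\Cc^{1,1}$ boundary has a farthest point at which $\partial \Omega$ is twice differentiable.
\end{proposition}

\begin{proof}
Cover $\partial\Omega$ by finitely many charts as in~\eqref{eq:chart}. In each chart, let $N \subset V$ be the set where $\nabla h$ is not differentiable. It is null by Theorem~\ref{thm:lip}. If $x \in V \setminus N$ and $M$ is the derivative of $\nabla h$ at $x$, then
\begin{align*}
h(x+v) - h(x) = \int_0^1 \nabla h(x+sv) \cdot v \, ds = \nabla h(x) \cdot v + \tfrac{1}{2} (Mv) \cdot v + o\big(\norm{v}^2\big).
\end{align*}
Taking $\rho = h-y$, we see that $\partial\Omega$ is twice differentiable at $(x,h(x))$.

The normal lines to the graph of $h$ are parametrized by the locally Lipschitz map
\begin{align*}
\Phi : V \times \Rb \rightarrow \Rb^{2d}, \qquad \Phi(x,t) = \big(x + t \nabla h(x),\, h(x)-t\big).
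\end{align*}
Since $N \times \Rb$ is null in $\Rb^{2d}$, so is $\Phi(N \times \Rb)$, again by Theorem~\ref{thm:lip}. We obtain one null subset of $\Cb^d$ for each chart. Choose a point $a \in \Cb^d$ outside all of them.

Let $\xi \in \overline{\Omega}$ maximize the distance to $a$. No point of the open set $\Omega$ attains this maximum, so $\xi \in \partial \Omega$ and $\Omega \subset \Bb_d(a;\norm{\xi-a})$. Thus $\xi$ is a farthest point. Write $\xi = (x,h(x))$ in one of the charts. By maximality, $a-\xi$ is orthogonal to the graph of $h$ at $\xi$, that is, $a = \Phi(x,t)$ for some $t \in \Rb$. The choice of $a$ forces $x \notin N$, so $\partial\Omega$ is twice differentiable at $\xi$.
\end{proof}

\section{Rescaling}

We now turn to Step 2.

\begin{proposition}\label{prop:rescaling}
Let $\Omega \subset \Cb^d$ be a bounded domain with $\Omega = \interior \overline{\Omega}$ on which $\Aut(\Omega)$ acts co-compactly. If $\partial\Omega$ is twice differentiable at some farthest point $\xi$, then $\Omega$ is biholomorphic to $\Bb_d$.
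\end{proposition}

We first describe the limit $D$ of the dilated domains. The proposition is then the combination of Lemmas~\ref{lem:quadric} and~\ref{lem:limit}.

\subsection{The limit domain} After a translation, a unitary map, and a homothety, we may assume that $\xi = 0$ and
\begin{align*}
\Omega \subset \Bb_d(e_1;1) = \left\{ z : \norm{z}^2 < 2 \Real z_1 \right\} \subset \Pc.
\end{align*}
Let $U, \rho, L, Q$ be as in Definition~\ref{defn:twice}. If $L(v)<0$, then $tv \in \Omega$ for small $t>0$, and so $\Real v_1 > 0$. Hence $L$ is a negative multiple of $\Real z_1$. Multiplying $\rho$ by a positive constant, we arrange that
\begin{align*}
\rho(z) = -2\Real z_1 + Q(z) + o\big(\norm{z}^2\big).
\end{align*}

Put $\Lambda_n(z) = (n^2 z_1, nz')$ and $\Omega_n = \Lambda_n (\Omega)$. Also put
\begin{align*}
q(z') = Q(0,z'), \qquad r(z) = -2\Real z_1 + q(z'), \qquad D = \{ z \in \Cb^d : r(z) < 0\}.
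\end{align*}
Any compact subset of $\Cb^d$ is mapped into $U$ by $\Lambda_n^{-1}$ once $n$ is large, and uniformly on it
\begin{align*}
n^2 \rho\big(\Lambda_n^{-1}z\big) = -2\Real z_1 + Q(z_1/n, z') + o(1) \longrightarrow r(z).
\end{align*}
The left side is negative exactly when $z \in \Omega_n$. This gives the first two of the following facts, and the third holds because $\Lambda_n(\Pc) = \Pc$.
\begin{enumerate}
\item[(a)] Each compact subset of $D$ lies in $\Omega_n$ for all large $n$.
\item[(b)] If $w_n \in \Omega_n$ and a subsequence of $(w_n)$ converges to $w \in \Cb^d$, then $r(w) \leq 0$.
\item[(c)] $\Omega_n \subset \Pc$ for all $n$.
\end{enumerate}

\begin{lemma}\label{lem:quadric}
$D$ is biholomorphic to $\Bb_d$. In particular, $D$ is connected.
\end{lemma}

\begin{proof}
By (a) and (c) we have $D \subset \Pc$, so $q(z') \geq \norm{z'}^2$ for all $z'$. Like any real quadratic form on $\Cb^{d-1}$, $q$ can be written as $H + 2\Real S$, with $H$ a Hermitian form and $S$ a homogeneous holomorphic polynomial of degree two. Then
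\begin{align*}
H(z') = \tfrac{1}{2}\big( q(z') + q(iz') \big) \geq \norm{z'}^2,
\end{align*}
so $H(z') = \norm{Az'}^2$ for an invertible complex matrix $A$. The automorphism $z \mapsto (z_1 - S(z'), Az')$ of $\Cb^d$ maps $D$ onto $\Pc$, and $C$ maps $\Pc$ onto $\Bb_d$.
\end{proof}

\subsection{The limit map}

\begin{lemma}\label{lem:limit}
$\Omega$ is biholomorphic to $D$.
\end{lemma}

\begin{proof}
Let $K \subset \Omega$ be compact with $\Aut(\Omega) \cdot K = \Omega$. Since $e_1 \in D$, (a) shows that $\Lambda_n^{-1}e_1 \in \Omega$ for large $n$. Write $\Lambda_n^{-1}e_1 = \varphi_n(k_n)$ with $\varphi_n \in \Aut(\Omega)$ and $k_n \in K$. The biholomorphisms
\begin{align*}
F_n = \Lambda_n \circ \varphi_n : \Omega \rightarrow \Omega_n, \qquad G_n = F_n^{-1} : \Omega_n \rightarrow \Omega
\end{align*}
satisfy $F_n(k_n) = e_1$.

By (a), (c), and Montel's theorem, we may pass to a subsequence along which $k_n \rightarrow k \in K$, the maps $G_n$ converge locally uniformly on $D$ to a holomorphic map $G : D \rightarrow \overline{\Omega}$, and the maps $C \circ F_n : \Omega \rightarrow \Bb_d$ converge locally uniformly on $\Omega$. The limit of $C \circ F_n$ vanishes at $k$, so by the maximum principle it takes values in the open ball. Hence $F_n$ converges locally uniformly to a holomorphic map $F : \Omega \rightarrow \Pc$. By (b), $F(\Omega) \subset \{r \leq 0\}$.

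The chain rule gives $\det G_n'(e_1) \det F_n'(k_n) = 1$, where the primes denote complex Jacobian matrices. In the limit,
\begin{align*}
\det G'(e_1) \det F'(k) = 1.
\end{align*}
The functions $\det F_n'$ and $\det G_n'$ have no zeros, so by Hurwitz's theorem neither do $\det F'$ and $\det G'$. Therefore $F$ and $G$ are open maps, and
\begin{align*}
F(\Omega) \subset \interior \{ r \leq 0\} = D, \qquad G(D) \subset \interior \overline{\Omega} = \Omega.
\end{align*}

Now let $z \in \Omega$. As $F(z) \in D$, the convergence $G_n \rightarrow G$ is uniform near $F(z)$, and so
\begin{align*}
G(F(z)) = \lim_{n \rightarrow \infty} G_n(F_n(z)) = z.
\end{align*}
In the same way, $F(G(w)) = \lim_{n \rightarrow \infty} F_n(G_n(w)) = w$ for every $w \in D$. Thus $F : \Omega \rightarrow D$ is a biholomorphism with inverse $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Since $\partial\Omega$ is $\Cc^{1,1}$, we have $\Omega = \interior\overline{\Omega}$, and Proposition~\ref{prop:point} provides a farthest point at which $\partial \Omega$ is twice differentiable. Proposition~\ref{prop:rescaling} then shows that $\Omega$ is biholomorphic to $\Bb_d$. \qed

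\end{document}
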